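# Solving connectivity problems parameterized by treedepth deterministically and in small space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegerfeld and Kratsch (STACS 2020) gave randomized polynomial-space algorithms for five connectivity problems on $n$-vertex graphs supplied with an elimination forest of depth $d$. The running time is $O^*(3^d)$ for Connected Vertex Cover, Feedback Vertex Set and Steiner Tree, and $O^*(4^d)$ for Connected Dominating Set and Connected Odd Cycle Transversal. Later extensions are also randomized, and the deterministic methods for treewidth need exponential space.

We solve all five problems, as well as Hamiltonian Cycle, *deterministically* in time $2^{O(d)}n^{O(1)}$ with only $O(d+\log n)$ bits of space. For the five problems, the linear dependence on $d$ in the exponent and in the space is optimal unless $\mathsf{FPT}=\mathsf{W}[1]$. We also count feedback vertex sets, Steiner trees and Hamiltonian cycles in single-exponential time and polynomial space. These algorithms have larger bases than the randomized ones. With randomization, we keep the bases 3 and 4 and reduce the space to $O(d\log n)$.

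## 1 Introduction

There are two main ways to handle a connectivity constraint in time single-exponential in the treewidth. Cut&Count [7] counts solutions modulo 2 and uses random weights to prevent cancellation. The rank-based and determinant approaches [5] are deterministic. All of these store exponentially large tables.

For treedepth, the tables of Cut&Count can be avoided. Hegerfeld and Kratsch [10] branch on one state per vertex, after which the subtrees of the elimination forest are independent. The deterministic methods lack this independence. The rank-based approach performs Gaussian elimination on whole tables, and in the determinant approach the sign of a permutation couples different subtrees. To our knowledge, no algorithm for any of the five problems of [10] has combined determinism, single-exponential time and polynomial space.

**Our contribution.** Given an $n$-vertex graph and an elimination forest of depth $d$, we obtain the following.

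- The five problems of [10] and Partial Cycle Cover, which includes Hamiltonian Cycle, can be solved deterministically in time $2^{O(d)}n^{O(1)}$ and space $O(d+\log n)$ (Theorem 3.7).
- Feedback vertex sets and Steiner trees of a given size, and Hamiltonian cycles, can be counted deterministically in time $2^{O(d)}n^{O(1)}$ and polynomial space (Theorem 3.7).
- The randomized running times $O^*(3^d)$ and $O^*(4^d)$ of [10] can be attained with $O(d\log n)$ space and random bits (Theorem 4.2).
- Unless $\mathsf{FPT}=\mathsf{W}[1]$, none of the five problems can be solved deterministically in time $2^{o(d)}n^{O(1)}$ or in space $o(d)+O(\log n)$ (Theorem 5.1).

The main new ingredient is a recurrence for sums of determinants. View the rows and columns of a determinant as tokens that travel down the elimination forest. Enumerating how the tokens split at every level costs $2^{O(d^2)}$. When a subproblem receives $s$ tokens, we instead follow the majority of the tokens for $s+1$ levels and distribute them among all subtrees along this path at once. This takes $O(s+1)$ bits of branching. Each resulting subproblem has either lost many tokens or descended many levels, which pays for those bits.

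**Related work.** Nederlof et al. [14] solved Partial Cycle Cover in randomized time $O^*(5^d)$ and polynomial space, and Kratsch [12] lowered the base to 4. Belbasi and Fürer [2] count Hamiltonian cycles in polynomial space and time $O^*((4k)^d)$, given a tree decomposition of width $k$ and depth $d$. Pilipczuk and Wrochna [16] obtained space $O(d+\log n)$ or $O(d\log n)$ for problems with local constraints.

The meta-theorem of Bergougnoux, Chekan and Stamoulis [4] gives deterministic space $O(d\log n)$ in the absence of connectivity and acyclicity constraints. With these constraints it is randomized and uses polynomial space, and the authors trace both losses to the Isolation Lemma. The closest derandomization is due to Nederlof et al. [15]. They isolate Hamiltonian cycles with $O(\mathrm{tw}\log n+\log^2 n)$ random bits, and obtain deterministic time $2^{O(\sqrt n)}$ and polynomial space on graphs excluding a fixed minor.

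We take from Bodlaender et al. [5] the idea of expressing connectivity by determinants. Włodarczyk [17] sped up their dynamic program with Clifford algebras, still in exponential space. One step of our recursion uses halving in the manner of Gurevich and Shelah [9]. Since refutations of ETH have been announced (see [11, 13]), our lower bound assumes $\mathsf{FPT}\ne\mathsf{W}[1]$. Our algorithms do not rely on those announcements.

**Organization.** Section 2 collects notation and tools. Section 3 develops the deterministic counting procedure and applies it to each problem. Section 4 treats the randomized algorithms, Section 5 proves the lower bound, and Section 6 states what remains open.

## 2 Preliminaries

### 2.1 Notation

Graphs $G=(V,E)$ are simple and undirected, with $n\ge2$ vertices and $m$ edges. Logarithms are binary, $O^*$ hides polynomial factors, and $[p]$ is 1 if the predicate $p$ holds and 0 otherwise.

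The input is read-only and space is measured in bits. Random bits that are used more than once must be stored. A halting deterministic algorithm with space $O(d+\log n)$ runs in time $2^{O(d)}n^{O(1)}$, because it never repeats a configuration.

### 2.2 Treedepth

An *elimination forest* of $G$ is a rooted forest $\mathcal T$ on $V$ in which every edge of $G$ joins a vertex to one of its ancestors. Its *depth* is the maximum number of vertices on a root-to-leaf path. The *treedepth* of $G$ is the least possible depth. We assume that $\mathcal T$ is given by parent pointers, so ancestry, subtree sizes and preorder positions are computable in logarithmic space.

Let $G^\circ$ arise from $G$ by subdividing each edge $e$ with a vertex $v_e$. Attaching $v_e$ below the deeper endpoint of $e$ gives an elimination forest of $G^\circ$ of depth at most $d+1$.

### 2.3 Algebraic tools

We extract coefficients by evaluation, as in [16].

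**Lemma 2.1.** *Let $F\in\mathbb F_q[Z_1,\dots,Z_t]$ have degree at most $\Delta<q-1$ in each variable. For $0\le e_1,\dots,e_t\le\Delta$, the coefficient of $\prod_i Z_i^{e_i}$ is*
$$(-1)^t\sum_{z\in(\mathbb F_q^*)^t}F(z)\prod_i z_i^{-e_i}.$$

*Proof.* For $|j|<q-1$, the sum $\sum_{z\in\mathbb F_q^*}z^j$ is $-1$ if $j=0$ and is $0$ otherwise. ∎

An *arithmetic formula* is a binary tree of addition and multiplication gates with constants at its leaves. The *address* of a node is the sequence of left and right turns leading to it from the output.

**Lemma 2.2** (Ben-Or and Cleve [3]). *Consider a formula of depth $\delta$ over $\mathbb F_q$, with $q$ prime. Suppose that the operation or constant at a given address is computable in space $\sigma$. Then the formula can be evaluated in space $O(\delta+\sigma+\log q)$.*

*Proof.* Use three registers. For a node of value $\gamma$, distinct indices $i,j$ and $\varepsilon=\pm1$, we recursively implement $R_j\mathrel{+}=\varepsilon\gamma R_i$, leaving the other registers unchanged. A leaf is immediate, and a sum takes two calls. For $\gamma=\alpha\beta$, let $k$ be the third index and perform
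$$R_j\mathrel{-}=\varepsilon\beta R_k,\qquad R_k\mathrel{+}=\alpha R_i,\qquad R_j\mathrel{+}=\varepsilon\beta R_k,\qquad R_k\mathrel{-}=\alpha R_i.$$
The stack needs $O(1)$ bits per level and determines the current address. Starting from $R_i=1$ and $R_j=0$ yields the value. ∎

## 3 Counting rooted forests

We first define one polynomial that captures all our problems. We then give a procedure for its coefficients, and finally specify the polynomial for each problem.

### 3.1 Setup

Fix a finite set $\Sigma$ of *states*, some of which are *active*, and a constant number of formal variables. For $f\colon V\to\Sigma$, let $X_f$ be the set of vertices with an active state. There are three kinds of weights:

- a *vertex weight* $a_v(f)$, depending only on $f(v)$;
- an *edge weight* $b_e(f)$, depending only on the states of the endpoints of $e$;
- a *root weight* $\rho_v$.

Each weight is zero or $\pm1$ times a monomial of degree $n^{O(1)}$, and is computable in logarithmic space. A *rooted spanning forest* is a spanning forest with one chosen root in each of its trees.

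**Definition 3.1.** The *forest polynomial* of these weights is
$$\mathbf F=\sum_{f\colon V\to\Sigma}\ \prod_{v\in V}a_v(f)\prod_{e\in E}b_e(f)\ \sum_{H}\ \prod_{v\text{ root of }H}\rho_v,$$
where $H$ ranges over the rooted spanning forests of $G[X_f]$.

We make the inner sum local by passing to an exterior algebra. Give each vertex $v$ two generators $\xi_v,\eta_v$, called its *tokens*. Tokens anticommute and square to zero, and coefficients are integer polynomials in the formal variables. An element is *even* if each of its terms has an even number of tokens. Even elements commute with everything.

Order the tokens so that $\eta_v$ immediately follows $\xi_v$. For a set $S$ of tokens, let $\langle S\rangle$ be their product in this order. For disjoint sets, define a sign by
$$\langle S_1\rangle\cdots\langle S_r\rangle=\operatorname{sgn}(S_1,\dots,S_r)\,\langle S_1\cup\dots\cup S_r\rangle.$$
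Write $\widehat W$ for the set of tokens of $W\subseteq V$. Since each $\xi_v\eta_v$ is even,
$$\langle S\cup\widehat W\rangle=\langle S\rangle\langle\widehat W\rangle\qquad\text{whenever }S\cap\widehat W=\emptyset.\tag{1}$$

For a vertex $v$ and an edge $e=\{u,v\}$, define the even elements
$$\Phi_v(f)=a_v(f)\,(1+\rho'_v\,\xi_v\eta_v),\qquad \Phi_e(f)=b_e(f)\bigl(1+[e\subseteq X_f](\xi_u-\xi_v)(\eta_u-\eta_v)\bigr).$$
Here $\rho'_v=\rho_v$ if $v\in X_f$, and $\rho'_v=1$ otherwise. We call these elements the *factors*. The next lemma is the exterior-algebra form of the matrix-tree theorem (cf. [6]).

**Lemma 3.2.** *The polynomial $\mathbf F$ is the coefficient of $\langle\widehat V\rangle$ in $\sum_f\prod_v\Phi_v(f)\prod_e\Phi_e(f)$.*

*Proof.* Fix $f$, and expand the product using
$$(\xi_u-\xi_v)(\eta_u-\eta_v)=\xi_u(\eta_u-\eta_v)+\xi_v(\eta_v-\eta_u).$$
A contributing term contains each $\xi_v$ exactly once. Thus each vertex $v$ is either a root, contributing $\rho'_v\xi_v\eta_v$, or chooses a parent $p(v)$ along an edge of $G[X_f]$, contributing $\xi_v(\eta_v-\eta_{p(v)})$.

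If the parent pointers contain a cycle, the linear forms $\eta_v-\eta_{p(v)}$ along it sum to zero, so their product vanishes. Otherwise the pointers describe a rooted spanning forest of $G[X_f]$, and each such forest occurs once. Multiply the contributions with parents before children. When $v$ is reached, $\eta_{p(v)}$ is already present, so $\xi_v(\eta_v-\eta_{p(v)})$ acts as $\xi_v\eta_v$. The term is therefore $\langle\widehat V\rangle$ times the weight in Definition 3.1. ∎

We next place vertices and factors in a binary tree, using the prefix code of Gilbert and Moore [8].

**Lemma 3.3.** *For some $D=O(d+\log n)$, one can assign distinct binary strings of length less than $D$ to the vertices, and distinct strings of length $D$ to the factors, as follows. The string of $v$ is a prefix of the string of $\Phi_v$, and of the string of $\Phi_e$ for every edge $e\ni v$. Each string is computable in space $O(D)$.*

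*Proof.* Add the factors to $\mathcal T$ as leaves, with $\Phi_v$ below $v$ and $\Phi_e$ below the deeper endpoint of $e$. The resulting forest has $N=2n+m$ nodes and depth at most $d+1$. Regard its roots as siblings.

For a node $u$, let $n_u$ be the size of its subtree. Let $n'_u$ be the size of its parent's subtree, or $N$ if $u$ is a root, and let $\sigma_u$ be the total subtree size of its earlier siblings. Put $\lambda_u=\lceil\log(n'_u/n_u)\rceil+1$. The interval $[\sigma_u/n'_u,(\sigma_u+n_u)/n'_u)$ has length at least $2\cdot2^{-\lambda_u}$, so it contains an interval $[j2^{-\lambda_u},(j+1)2^{-\lambda_u})$ with $j$ an integer. Label $u$ by the least such $j$, written with $\lambda_u$ bits.

Siblings have disjoint intervals, so none of their labels is a prefix of another. The string of a node is the concatenation of the labels on its path from the root. By telescoping, its length is at most $D=\lceil\log N\rceil+2(d+1)$. Every vertex has a child, so its string is shorter than $D$. Pad the strings of the factors with zeros. Each label is computable in logarithmic space. ∎

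### 3.2 The counting procedure

For $y\in\{0,1\}^D$, let $\Phi_y$ be the factor with string $y$, or 1 if there is none. For a string $x$ of length at most $D$, define two vertex sets:

- $\mathtt{up}(x)$ consists of the vertices whose strings are proper prefixes of $x$;
- $\mathtt{down}(x)$ consists of the vertices whose strings equal or extend $x$.

For $g\colon\mathtt{up}(x)\to\Sigma$, put
$$\Psi_x(g)=\sum_{f\colon\mathtt{down}(x)\to\Sigma}\ \prod_{\substack{y\in\{0,1\}^D\\x\text{ prefix of }y}}\Phi_y(g\cup f).$$
By Lemma 3.3, this is well defined and uses only tokens of $\mathtt{up}(x)\cup\mathtt{down}(x)$.

For a set $S$ of tokens of $\mathtt{up}(x)$, let $P(x,g,S)$ be the coefficient of $\langle S\cup\widehat{\mathtt{down}(x)}\rangle$ in $\Psi_x(g)$. For every other token set $S$, let $P(x,g,S)=0$. An assignment with a larger domain is tacitly restricted to $\mathtt{up}(x)$. Since $\Psi_x(g)$ is even, $P(x,g,S)=0$ when $|S|$ is odd.

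By Lemma 3.2, $\mathbf F=P(\epsilon,\emptyset,\emptyset)$, where $\epsilon$ is the empty string. If $|x|=D$, then $P(x,g,S)$ is a coefficient of $\Phi_x(g)$, which involves at most four tokens. If $|x|<D$, let $W_x$ be the set of the at most one vertex with string $x$. For $S\subseteq\widehat{\mathtt{up}(x)}$ we have
$$P(x,g,S)=\sum_{g'}\ \sum_{A\,\dot\cup\,B=S\cup\widehat{W_x}}\operatorname{sgn}(A,B)\,P(x0,g',A)\,P(x1,g',B),\tag{2}$$
where $g'$ ranges over the extensions of $g$ to $W_x$. Indeed, $\Psi_x(g)=\sum_{g'}\Psi_{x0}(g')\Psi_{x1}(g')$. The tokens of $\mathtt{down}(x0)$ can only come from the first factor, and those of $\mathtt{down}(x1)$ only from the second. By (1), they do not affect the sign.

We now unfold (2) along the larger of the two token sets. Fix $(x,g,S)$ with $S\subseteq\widehat{\mathtt{up}(x)}$, and put $s=|S|$ and $h=D-|x|$. A *plan* of length $\ell\le h$ consists of

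1. a string $w=w_1\cdots w_\ell$;
2. an extension $g'$ of $g$ to $W=\mathtt{up}(xw)\setminus\mathtt{up}(x)$;
3. integers $m_1,\dots,m_{\ell+1}\ge0$ with $m_i+w_i\le r_i$ for $1\le i\le\ell$ and $m_{\ell+1}=r_\ell$, where
$$r_i=s+2\,|\mathtt{up}(xw_1\cdots w_i)\setminus\mathtt{up}(x)|-(m_1+\dots+m_i).$$

In step $i$ of the path from $x$ to $xw$, $m_i$ tokens leave the path and $r_i$ tokens stay on it. The inequality says that the path follows the majority, with ties going to child 0. Define
$$x_i=xw_1\cdots w_{i-1}(1-w_i)\quad(1\le i\le\ell),\qquad x_{\ell+1}=xw.$$
Since $2m_i\le m_i+r_i\le s+2i$, every plan satisfies
$$m_i\le s/2+i\quad(1\le i\le\ell),\qquad m_1+\dots+m_{\ell+1}\le s+2\ell.\tag{3}$$

**Lemma 3.4.** *For every $0\le\ell\le h$,*
$$P(x,g,S)=\sum_{\text{plans of length }\ell}\ \sum_{(S_1,\dots,S_{\ell+1})}\operatorname{sgn}(S_1,\dots,S_{\ell+1})\prod_{i=1}^{\ell+1}P(x_i,g',S_i).\tag{4}$$
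*The inner sum ranges over the ordered partitions of $S\cup\widehat W$ with $|S_i|=m_i$, where parts may be empty.*

*Proof.* The case $\ell=0$ is trivial. To pass from $\ell<h$ to $\ell+1$, apply (2) to the last factor in each summand. For each resulting pair $(A,B)$, put $w_{\ell+1}=[\,|A|<|B|\,]$. Call the set passed to $xww_{\ell+1}$ the new $S_{\ell+2}$, and the other set the new $S_{\ell+1}$. The rule for $w_{\ell+1}$ is equivalent to $|S_{\ell+1}|+w_{\ell+1}\le|S_{\ell+2}|$, which is the additional condition on a plan of length $\ell+1$.

The signs agree because
$$\operatorname{sgn}(S_1,\dots,S_\ell,A\cup B)\operatorname{sgn}(A,B)=\operatorname{sgn}(S_1,\dots,S_\ell,A,B).$$
In a nonzero term both $|A|$ and $|B|$ are even, so exchanging them preserves the sign.

We obtain exactly once each summand for length $\ell+1$ in which the tokens of $W_{xw}$ lie in the last two parts. All other summands vanish, because $W_{xw}$ is disjoint from $\mathtt{up}(x_i)$ for $i\le\ell$. ∎

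The inner sum in (4) may have $2^{\Theta(s\log s)}$ terms when $\ell$ is about $s$. Knowing the sizes of the parts lets us evaluate it by halving.

**Lemma 3.5.** *Given a prime $q=n^{O(1)}$ and values in $\mathbb F_q$ for the formal variables, the value of $\mathbf F$ can be computed deterministically in space $O(d+\log n)$.*

*Proof.* We construct a formula for $P(x,g,S)$ and apply Lemma 2.2. If $h=0$ or $S\not\subseteq\widehat{\mathtt{up}(x)}$, the formula is a constant. Otherwise use (4) with
$$\ell=\min(h,s+1).$$

By (3), a plan can be encoded with $O(s+1)$ bits, writing the $m_i$ in unary. Give each plan one encoding, padded to a common length. The outer sum becomes a complete binary tree of addition gates, in which invalid encodings lead to the constant 0.

Fix a plan. For an index interval $[i,j]$ and a set $R\subseteq S\cup\widehat W$ of size $m_i+\dots+m_j$, define
$$Q(i,j,R)=\sum_{\substack{S_i\,\dot\cup\,\cdots\,\dot\cup\,S_j=R\\|S_k|=m_k}}\operatorname{sgn}(S_i,\dots,S_j)\prod_{k=i}^jP(x_k,g',S_k).$$
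An empty interval has value 1, and the inner sum of (4) is $Q(1,\ell+1,S\cup\widehat W)$.

Put $\mu(i,j)=\sum_{k=i}^j(m_k+1)$. For a nonempty interval, let $c$ be the least index with $\mu(i,c)\ge\mu(i,j)/2$. Then $\mu(i,c-1)$ and $\mu(c+1,j)$ are both at most $\mu(i,j)/2$. By associativity of the exterior product,
$$Q(i,j,R)=\sum_{R_1\,\dot\cup\,R_2\,\dot\cup\,R_3=R}\operatorname{sgn}(R_1,R_2,R_3)\,Q(i,c-1,R_1)\,P(x_c,g',R_2)\,Q(c+1,j,R_3),\tag{5}$$
where the parts have the sizes prescribed by the plan. Encode a partition with $2|R|$ bits and again use a complete addition tree. One application of (5) then adds depth at most $2|R|+2\le4\mu(i,j)$.

**Depth.** The value $\mu$ at least halves in each nested application of (5), and $\mu(1,\ell+1)\le s+3\ell+1$. Hence there is a constant $C$, depending only on $|\Sigma|$, such that every recursive occurrence of $P$ lies at most $C(s+1)$ levels below the output.

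We prove by induction on $h$ that the formula for $P(x,g,S)$ has depth at most $2C\varphi$, where the *potential* is
$$\varphi=s+3h.$$
This is clear for constants. There are three kinds of recursive calls.

1. A call at $x_i$ with $i\le\ell$ has potential at most $s/2+i+3(h-i)\le\varphi-(s+1)/2$, by (3).
2. If $\ell=s+1$, the call at $x_{\ell+1}$ has potential at most $s+2\ell+3(h-\ell)=\varphi-(s+1)$.
3. If $\ell=h$, the call at $x_{\ell+1}$ is a constant.

In the first two cases, the decrease in $2C\varphi$ pays for the $C(s+1)$ levels. In the third, $C(s+1)\le2C\varphi$ holds directly. The initial call has potential $3D$, so the whole formula has depth $O(D)$.

**Space.** It remains to find the operation or constant at a given address in space $O(D)$. Read the address from left to right and replay the construction. Store the current triple $(x,g,S)$ and, while inside (5), the current plan and triple $(i,j,R)$. This record determines the length and meaning of the next block of the address. It is overwritten whenever a recursive call is entered.

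All states and tokens in a record belong to vertices whose strings are prefixes of one string, namely $x$ or $xw$. There is at most one such vertex per prefix length. Hence states and token sets can be stored in arrays with $O(1)$ bits per prefix length. Since $s\le2D$, the plan also takes $O(D)$ bits. The vertex or factor with a given string is found by trying all candidates with Lemma 3.3, and signs are computed by counting inversions. Lemma 2.2 now applies. ∎

**Corollary 3.6.** *Whether a given coefficient of $\mathbf F$ is zero can be decided deterministically in space $O(d+\log n)$. The coefficient itself can be computed deterministically in time $2^{O(d)}n^{O(1)}$ and polynomial space.*

*Proof.* The degree of $\mathbf F$ is at most some $\Delta=n^{O(1)}$. Its coefficients have absolute value at most $M=(n|\Sigma|)^n$, since a rooted forest is determined by its parent pointers. Take the first $\lceil\log M\rceil+2$ primes greater than $\Delta+1$. They have size $n^{O(1)}$ by Chebyshev's bounds, and their product exceeds $2M$. Lemmas 2.1 and 3.5 give the coefficient modulo each prime in turn. It is zero exactly when all residues vanish, and Chinese remaindering recovers its value. ∎

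### 3.3 Connected Vertex Cover

> **Input:** A graph $G$ and an integer $k\ge1$.
> **Question:** Does $G$ have a vertex cover $X$ of size $k$ with $G[X]$ connected?

Use an inactive state $\mathbf0$ of vertex weight 1 and an active state $\mathbf1$ of vertex weight $Z_X$. All root weights are $Z_R$. An edge has weight 0 if both endpoints have state $\mathbf0$, and weight 1 otherwise.

Let $\tau(H)$ be the number of spanning trees of $H$. The coefficient of $Z_X^kZ_R$ in $\mathbf F$ is
$$k\sum_{\substack{X\text{ vertex cover}\\|X|=k}}\tau(G[X]).\tag{6}$$
A summand is positive if $G[X]$ is connected and zero otherwise. Thus (6) is nonzero exactly for yes-instances.

For the remaining problems, unspecified vertex and edge weights are 1 and unspecified root weights are $Z_R$. The state $\mathbf1$ is always active with weight $Z_X$. A state is made unavailable to a vertex by giving it weight 0.

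### 3.4 Feedback Vertex Set

> **Input:** A graph $G$ and an integer $0\le k\le n$.
> **Question:** Can $k$ vertices be deleted so that a forest remains?

We work in $G^\circ$. An original vertex has state $\mathbf1$ if it is kept and $\mathbf0$ if it is deleted. The state of $v_e$ is a pair of bits, and edge weights in $\{0,1\}$ force it to copy the states of the endpoints of $e$. Only the pair $(1,1)$ is active, and it has vertex weight $Z_R$. The root weight of $v_e$ is $-Z_R$.

Assignments of nonzero weight correspond to sets $Y\subseteq V$, and the active vertices induce the subdivision of $G[Y]$. A rooted spanning forest with $j$ roots contributes to the coefficient of $(Z_XZ_R)^{n-k}$ exactly when $|Y|=n-k$ and $j=|Y|-|E(G[Y])|$. If $G[Y]$ has $c$ components, then
$$j\ge c\ge|Y|-|E(G[Y])|.$$
Equality holds throughout exactly when $G[Y]$ is a forest and the spanning forest uses all edges of its subdivision.

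It remains to sum over the roots. A tree with $r$ original vertices has $r-1$ subdivision vertices, so its root weights sum to $Z_R$. (This way of removing the dependence on roots appears in [6].) The coefficient is therefore exactly the number of feedback vertex sets of size $k$.

### 3.5 Connected Dominating Set

> **Input:** A graph $G$ and an integer $k\ge1$.
> **Question:** Does $G$ have a dominating set $X$ of size $k$ with $G[X]$ connected?

As in [10, 16], we enforce domination by inclusion–exclusion. Use $\mathbf1$ and two inactive states $\mathbf0_+,\mathbf0_-$ of vertex weights $1,-1$. An edge between states $\mathbf1$ and $\mathbf0_-$ has weight 0.

For a fixed active set $X$, summing over the states of $v\notin X$ gives $1-[v\text{ has no neighbor in }X]$. Hence the coefficient of $Z_X^kZ_R$ is (6) with dominating sets in place of vertex covers.

### 3.6 Steiner Tree

> **Input:** A graph $G$, terminals $T\subseteq V$ and an integer $k\ge1$.
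> **Question:** Is there a set $X\supseteq T$ of size $k$ with $G[X]$ connected?

Use the states $\mathbf0,\mathbf1$, and make $\mathbf0$ unavailable to terminals. The coefficient of $Z_X^kZ_R$ is $k$ times the number of $k$-vertex subtrees of $G$ containing $T$.

### 3.7 Connected Odd Cycle Transversal

> **Input:** A graph $G$ and an integer $k\ge1$.
> **Question:** Is there a set $X$ of size $k$ with $G[X]$ connected and $G-X$ bipartite?

Use $\mathbf1$ and two inactive states $\mathbf0_1,\mathbf0_2$. An edge whose endpoints have the same inactive state has weight 0. Each $k$-set $X$ contributes to the coefficient of $Z_X^kZ_R$ the product of $k\tau(G[X])$ and the number of proper 2-colorings of $G-X$. This is positive if $X$ is a solution and zero otherwise.

### 3.8 Partial Cycle Cover

> **Input:** A graph $G$ and integers $1\le k,\ell\le n$.
> **Question:** Are there at most $k$ vertex-disjoint cycles covering exactly $\ell$ vertices?

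We again work in $G^\circ$. A vertex $v_e$ is either inactive or has one of two active states, each of weight $Z_E$, which select an orientation of $e$. An original vertex is either inactive or has an active state $J\subseteq\{\mathrm{in},\mathrm{out}\}$ of weight $(-1)^{|J|}Z_X$. The set $J$ lists forbidden directions. The edge $\{v,v_e\}$ has weight 0 if $v_e$ is active and either $v$ is inactive or the direction of $e$ at $v$ is forbidden.

Summing over the sets $J$ leaves, each with coefficient 1, the oriented subgraphs in which every vertex has an incoming and an outgoing edge. Such a subgraph with $\ell$ vertices and $\ell$ edges is a disjoint union of oriented cycles. Hence the answer is yes exactly when the coefficient of $Z_X^\ell Z_E^\ell Z_R^j$ is nonzero for some $j\le k$.

A Hamiltonian cycle has two orientations, and its subdivision has $2n$ spanning trees with $2n$ possible roots each. The coefficient of $Z_X^nZ_E^nZ_R$ is thus $8n^2$ times the number of Hamiltonian cycles.

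**Theorem 3.7.** *Given an elimination forest of depth $d$, each of Connected Vertex Cover, Feedback Vertex Set, Connected Dominating Set, Steiner Tree, Connected Odd Cycle Transversal and Partial Cycle Cover can be solved deterministically in time $2^{O(d)}n^{O(1)}$ and space $O(d+\log n)$.*

*Feedback vertex sets of size $k$, Steiner trees with $k$ vertices, and Hamiltonian cycles can be counted deterministically in time $2^{O(d)}n^{O(1)}$ and polynomial space.*

*Proof.* The constructions in Sections 3.3–3.8 are computable in logarithmic space. They use constantly many states and variables, and increase the depth by at most one. Apply Corollary 3.6. ∎

Polynomially bounded nonnegative integer vertex costs can be tracked by one more formal variable, within the same bounds.

## 4 Cut&Count in small space

We now keep the running times of [10] and shorten the random seed. If $d<\log n$, Theorem 3.7 already gives polynomial time and logarithmic space. We therefore assume $d\ge\log n$.

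### 4.1 Setup

We recall the constructions of [7, 10], with variables in place of random weights. Give each vertex $v$ two variables $y_v,y'_v$. Over $\mathbb F_2$, consider
$$\Pi=\sum_{f\colon V\to\Sigma}\prod_va_v(f)\prod_eb_e(f),$$
with the following weights.

For the problems in Sections 3.3 and 3.5–3.7, split $\mathbf1$ into two states $\mathbf1_L,\mathbf1_R$ of weight $y_vZ_X$. Give edges between these two states weight 0. Force one vertex $v_1$ to have state $\mathbf1_L$; the algorithm tries every choice of $v_1$. For Connected Odd Cycle Transversal, also give $\mathbf0_1$ the weight $y'_v$. Let $F$ be the coefficient of $Z_X^k$ in $\Pi$. A candidate $X\ni v_1$ with $c$ components has $2^{c-1}$ admissible splittings. So the monomials of $F$ correspond to the solutions containing $v_1$, together with a 2-coloring of $G-X$ for the last problem.

For Feedback Vertex Set, use the states $\mathbf0,\mathbf1_L,\mathbf1_R$ on $G$, with respective weights
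$$1,\qquad y_vZ_X(1+y'_vZ_R),\qquad y_vZ_X.$$
An edge has weight 0 between $\mathbf1_L$ and $\mathbf1_R$, weight $Z_R$ between two equal states other than $\mathbf0$, and weight 1 otherwise. Let $F$ be the coefficient of $(Z_XZ_R)^{n-k}$. A term chooses a set $Y$ of size $n-k$ and marked vertices $M\subseteq Y$ with $|M|+|E(G[Y])|=|Y|$. Every unmarked component doubles the number of splittings. Thus the term survives exactly when $G[Y]$ is a forest with one mark per component.

In each case $F$ is multilinear, and the instance has a solution exactly when $F\ne0$ (for some $v_1$, where applicable). There are four states for Connected Dominating Set and Connected Odd Cycle Transversal, and three otherwise.

### 4.2 Isolation

The next lemma adapts the basis isolation argument of Agrawal et al. [1]; see also [15]. Number the variables $y_v,y'_v$ from 1 to $2n$, and identify multilinear monomials with sets of variables. The weight of a set is the sum of the weights of its elements.

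**Lemma 4.1.** *With $O(d\log n)$ random bits one can choose $O(d)$ weight functions on the variables, with nonnegative integer values bounded by $n^{O(1)}$ and computable from these bits in logarithmic space, such that the following holds. If $F\ne0$, then with probability at least $3/4$ it has a unique monomial whose weight vector is lexicographically least.*

*Proof.* Order the vertices by a preorder traversal of $\mathcal T$. For an interval $I$ and a set $A$ of its variables, let $F_A$ be the coefficient of the monomial $A$, viewed as a polynomial in the variables outside $I$.

Every edge leaving $I$ contains an ancestor of the first vertex of $I$ or of the first vertex after $I$. Once the states of these at most $2d$ ancestors are fixed, the sum defining $\Pi$ factors into an inside and an outside part. Each $F_A$ is a linear combination of the coefficients, with respect to $Z_X$ and $Z_R$, of the outside parts. Thus the $F_A$ span a space of dimension at most $K=4^{2d}n^{O(1)}$.

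Let $q$ be a prime with $4n^2\le q\le8n^2$. Choose $r$ uniformly from a fixed set of at least $2n^2$ residues whose size is a power of two, and give variable $u$ the weight $r^u\bmod q$. Two distinct sets have equal weight only if $r$ is a root of a nonzero polynomial of degree at most $2n$. This has probability at most $1/n$.

Choose $\lceil\log n\rceil$ independent blocks, each of $\nu$ independent such functions, where $\nu=O(d/\log n)$ satisfies $n^\nu\ge8nK^4$. Let $\mathbf w^j(A)$ be the vector of weights of $A$ in the first $j$ blocks, ordered lexicographically.

At level $j$, cut the vertex order into consecutive intervals of length $2^j$, the last possibly shorter. For the analysis, we construct for each interval $I$ a family $\mathcal B_I$ of at most $K$ sets with this property:

> For every $A\notin\mathcal B_I$, the polynomial $F_A$ lies in the span of those $F_B$ with $B\in\mathcal B_I$ and $\mathbf w^j(B)<\mathbf w^j(A)$.

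At level 0, take all four sets. At level $j\ge1$, let $I',I''$ be the two intervals of the previous level that form $I$, with $\mathcal B_{I''}=\{\emptyset\}$ if $I''$ is empty. Put
$$\mathcal C=\{B'\cup B'':B'\in\mathcal B_{I'},\ B''\in\mathcal B_{I''}\}.$$
Linear relations persist when further coefficients are extracted. Applying the property to $I'$ and then to $I''$ therefore expresses every $F_A$ with $A\notin\mathcal C$ through members of $\mathcal C$ of strictly smaller weight $\mathbf w^{j-1}$, and hence of strictly smaller weight $\mathbf w^j$.

The family $\mathcal C$ has at most $K^2$ members and is independent of block $j$. Except with probability $K^4n^{-\nu}$, its members have distinct weights $\mathbf w^j$. In that case, scan them in increasing order and keep $B$ whenever $F_B$ is outside the span of those already kept. This gives $\mathcal B_I$.

There are at most $2n$ intervals above level 0, so all steps succeed with probability at least $3/4$. At the top level the $F_A$ are scalars. If $F\ne0$, the family then consists of one monomial of $F$, and all other monomials are strictly heavier. ∎

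**Theorem 4.2.** *Given an elimination forest of depth $d$, Connected Vertex Cover, Feedback Vertex Set and Steiner Tree have Monte Carlo algorithms running in time $O^*(3^d)$. Connected Dominating Set and Connected Odd Cycle Transversal have such algorithms running in time $O^*(4^d)$. All use $O(d\log n)$ space and random bits. They reject every no-instance and accept each yes-instance with probability at least $1/2$.*

*Proof.* Sample the functions $\mathbf w_i$ of Lemma 4.1, and substitute $\prod_i z_i^{\mathbf w_i(u)}$ for variable $u$. If isolation succeeds, $F$ becomes a nonzero polynomial of degree $n^{O(1)}$ in $O(d)$ variables $z_i$. Choose their values uniformly from a sufficiently large field of characteristic 2 and size $n^{O(1)}$. By the Schwartz–Zippel lemma, the value is nonzero with probability at least $3/4$. Accept if it is nonzero. This gives success probability at least $9/16$ and no false positives.

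By Lemma 2.1, computing this value takes polynomially many evaluations of $\Pi$. For these we use the branching of [10]. If $g$ assigns states to the proper ancestors of $v$, let
$$\Pi_v(g)=\sum_{g'}a_v(g')\prod_{\substack{\{u,v\}\in E\\u\text{ ancestor of }v}}b_{\{u,v\}}(g')\prod_{u\text{ child of }v}\Pi_u(g'),$$
where $g'$ ranges over the extensions of $g$ to $v$. Then $\Pi$ is the product of $\Pi_v(\emptyset)$ over the roots of $\mathcal T$. There are at most $n|\Sigma|^d$ calls. Each of the $d$ recursion levels stores $O(\log n)$ bits, since vertex weights are recomputed from the seed. ∎

## 5 A lower bound

Here $o(d)$ denotes a quantity bounded by $d/\delta(d)$ for a computable, nondecreasing, unbounded function $\delta$. We use the following known fact: if CNF-SAT with $N$ variables and unrestricted clause length is solvable in time $2^{o(N)}$ times a polynomial in the input size, then $\mathsf{FPT}=\mathsf{W}[1]$ (see [13, Proposition A.1] and [11, Section 1]). The reductions below are standard.

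**Theorem 5.1.** *Unless $\mathsf{FPT}=\mathsf{W}[1]$, none of the five problems in Theorem 4.2 can be solved deterministically in time $2^{o(d)}n^{O(1)}$, or in space $o(d)+O(\log n)$.*

*Proof.* The space bound would imply the time bound, so it suffices to exclude the latter. Given a CNF formula, build a graph $H$ with two adjacent literal vertices for each variable. For each clause, add a clique with one vertex per distinct literal, and join that vertex to the complementary literal vertex. The formula is satisfiable exactly when some independent set meets every literal pair and every clause clique. It therefore suffices to compute the minimum size $c$ of a vertex cover of $H$.

Place the literal vertices on a path and hang each clause clique below it as a path. This is an elimination forest of depth at most $4N$.

Obtain $H'$ from $H$ by adding, for each edge $e$, a vertex $v_e$ adjacent to both endpoints. Let $H+r$ and $H'+r$ have an additional vertex $r$ adjacent to all of $V(H)$. The optima of the following instances determine $c$.

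| Problem | Instance | Optimum |
|---|---|---|
| Feedback Vertex Set | $H'$ | $c$ |
| Connected Vertex Cover | $H+r$ with a pendant vertex at $r$ | $c+1$ |
| Connected Dominating Set | $H'+r$ with a pendant vertex at $r$ | $c+1$ |
| Connected Odd Cycle Transversal | $H'+r$ with a pendant triangle at $r$ | $c+1$ |
| Steiner Tree | $H'+r$ with terminals $r$ and all $v_e$ | $c+\lvert E(H)\rvert+1$ |

For the upper bounds, take a minimum vertex cover and add $r$ and the terminals where present. Conversely, a solution for the second or fifth problem contains a vertex cover of $H$. A solution for any of the other three meets every triangle $e\cup\{v_e\}$, and replacing each chosen $v_e$ by an endpoint gives a vertex cover. The pendant gadgets and terminals force the remaining vertices. Each instance has an elimination forest of depth $4N+O(1)$, and its optimum is found by trying all $k$. ∎

## 6 Conclusion

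For the problems considered here, single-exponential time in the depth of a given elimination forest requires neither randomness nor large tables. Deterministic space $O(d+\log n)$ suffices, and for the five problems of [10] its dependence on $d$ is optimal up to a constant factor unless $\mathsf{FPT}=\mathsf{W}[1]$.

We have not determined the optimal base. The base in Theorem 3.7 is far larger than 4, and we did not optimize it. A deterministic $O^*(3^d)$ algorithm for Steiner Tree remains open. To our knowledge it is open even with exponential space, where the determinant approach gives $O^*(5^d)$ [5]. Our results also leave open the question from [10] of whether randomized algorithms can beat the bases 3 and 4.
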